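\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof that hierarchically hyperbolic groups\\ are determined by their Morse boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mousley and Russell characterized the homeomorphisms between Morse boundaries of hierarchically hyperbolic groups that come from quasi-isometries: when the boundaries have at least three points, they are the ones that are 2--stable and quasi-m\"obius in both directions. We give a short proof, valid for all finitely generated groups. It rests on one estimate, obtained by applying the quasi-m\"obius inequality twice: the extension of the boundary map to the interior carries each Morse line close to the corresponding line. Neither hierarchies nor the topology of the boundary are used. In particular, the boundary map need not be assumed continuous.
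\end{abstract}

\section{Introduction}

A hyperbolic group cannot be recovered up to quasi-isometry from the topology of its Gromov boundary alone. Paulin \cite{Pau} showed that the missing information is a cross-ratio: the boundary homeomorphisms that come from quasi-isometries are exactly those that distort cross-ratios by a controlled amount.

The Morse boundary, defined by Cordes \cite{Cor} following Charney and Sultan \cite{CS}, lets one ask for such a statement for any finitely generated group. Charney and Murray \cite{CM} obtained one for CAT(0) groups. The purpose of this paper is to give a simpler proof of the version due to Mousley and Russell \cite{MR}.

\begin{main}
Let $G$ and $H$ be hierarchically hyperbolic groups, each with at least three points in its Morse boundary, and let $h\colon\partial G\to\partial H$ be a homeomorphism of these boundaries. Then some quasi-isometry $G\to H$ induces $h$ if and only if both $h$ and $h^{-1}$ are 2--stable and quasi-m\"obius.
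\end{main}

Charney, Cordes, and Murray \cite{CCM} independently proved this for all proper cocompact geodesic spaces. Liu \cite{Liu} found further equivalent conditions, and Han and Liu \cite[Theorem 1.4]{HL} extended the equivalence to Morse center spaces (Section \ref{sec:center-spaces}), which they call center-exhaustive. Our proof works in this last generality, and it only requires $h$ to be a bijection.

As in Paulin's work, one builds a map $f$ from $h$ by sending centers of ideal triangles to centers of ideal triangles. The method of \cite{CM}, adapted in \cite{MR} and \cite{CCM}, then compares one triangle with another. It first establishes the \emph{small cross-ratio property}; see \cite[Section 5]{MR}, which uses hierarchies, and \cite[Lemma 4.1]{CCM}. A case analysis then joins two triangles with nearby centers by a chain of up to five triangles, and this shows that $f$ is a quasi-isometry. That $f$ induces $h$ is a separate problem. In \cite[Theorem 4.4]{MR} it is solved by moving triangles out along a ray and proving that their vertices converge in suitable strata of both boundaries.

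We compare a triangle with a \emph{line}. Proposition \ref{prop:key} says:
\begin{center}
\emph{if $x$ is near a Morse line from $u$ to $v$, then $f(x)$ is near a line from $h(u)$ to $h(v)$.}
\end{center}
The reason is that if $x$ is a center of $(a,b,c)$, then by slimness, after relabeling, it is also a center of $(a,b,u)$ and of $(a,v,u)$. This one estimate solves both problems. Applied to the three sides of a triangle, it shows that $f$ is a quasi-isometry. Applied to two lines ending at $u$, it shows that the induced boundary map sends $u$ into $\{h(u),h(v)\}\cap\{h(u),h(w)\}=\{h(u)\}$. Thus a pigeonhole argument replaces the small cross-ratio lemma and the chain of five triangles, and the convergence argument disappears. The idea of changing one vertex at a time is taken from the small flips of \cite{CM}, and the pigeonhole is in the spirit of the classical three-point normalization of quasi-m\"obius maps \cite{Vai}.

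Section 2 states the three results that we quote. Two are due to Cordes and underlie the statement of the theorem, and the third is the Morse lemma in $\R$. Section 3 proves the standard facts we need about ideal triangles, without the truncation to finite triangles used in \cite{MR,CCM}, and ends with the estimate above. Section 4 proves the two implications, and Section 5 applies them to groups.

\section{Background and definitions}

\subsection{Coarse geometry}

The letters $X$ and $Y$ always stand for nonempty proper geodesic metric spaces. We write $\N_R(A)$ for the set of points at distance at most $R$ from some point of $A$. A map $f$ is a \emph{$(\lambda,\varepsilon)$--quasi-isometric embedding} if
\[\tfrac1\lambda\, d(x,x')-\varepsilon\le d(f(x),f(x'))\le\lambda\, d(x,x')+\varepsilon\quad\text{for all }x,x'.\]
It is a \emph{quasi-isometry} if it also has a \emph{quasi-inverse}, that is, a map $g$ with $g\circ f$ and $f\circ g$ at bounded distance from the identity maps. A \emph{$(\lambda,\varepsilon)$--quasi-geodesic} is a $(\lambda,\varepsilon)$--quasi-isometric embedding of a closed interval; it need not be continuous. A \emph{ray} is a geodesic defined on a half-line, and a \emph{line} is a bi-infinite geodesic. We use the Morse lemma only in the real line.

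\begin{lemma}[{\cite[III.H.1.7]{BH}}]\label{lem:R}
The image of a $(\lambda,\varepsilon)$--quasi-geodesic $[s,t]\to\R$ is at Hausdorff distance bounded in terms of $\lambda$ and $\varepsilon$ from the interval between its endpoints.
\end{lemma}

\subsection{Morse boundary}

A \emph{gauge} is a function $N\colon[1,\infty)\times[0,\infty)\to[0,\infty)$; gauges are ordered pointwise. A subset $A\subseteq X$ is \emph{$N$--Morse} if, for all $\lambda$ and $\varepsilon$, each $(\lambda,\varepsilon)$--quasi-geodesic with both endpoints in $A$ lies in $\N_{N(\lambda,\varepsilon)}(A)$. Note that an increasing union of $N$--Morse sets is $N$--Morse.

Two rays are \emph{asymptotic} if their Hausdorff distance is finite. The points of the \emph{Morse boundary} $\partial X$ are the asymptoty classes of Morse rays. Its topology is defined in \cite{Cor} and plays no part in our arguments. A line goes \emph{from $a$ to $b$} if its two ends are asymptotic to representatives of $a$ and $b$ respectively.

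\begin{proposition}[{\cite[Proposition 3.11]{Cor}}]\label{prop:visible}
Any two distinct points of $\partial X$ are joined by a Morse line.
\end{proposition}

\begin{proposition}[{\cite[Lemma 2.9, Proposition 3.7]{Cor}}]\label{prop:induced}
If $f\colon X\to Y$ is a quasi-isometry and $\rho$ is a Morse ray in $X$, then $f(\rho)$ is at finite Hausdorff distance from a Morse ray $\sigma$ in $Y$. The rule $f_*[\rho]=[\sigma]$ defines a homeomorphism $f_*\colon\partial X\to\partial Y$.
\end{proposition}

We say that $f$ \emph{induces} $f_*$. If $g$ is a quasi-inverse of $f$, then $g_*=f_*^{-1}$ by the defining rule.

\section{Preliminaries}

\subsection{Properties of Morse geodesics}

The facts in this subsection and the next are known; compare \cite[Section 3]{MR} and \cite[Section 2]{CCM}. We include complete proofs. The closest point arguments in the first two lemmas are adapted from \cite[Lemmas 2.2, 2.3 and Proposition 2.4]{Cor}.

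\begin{lemma}\label{lem:modify}
Let $\beta$ be a $(\lambda,\varepsilon)$--quasi-geodesic in $X$.
\begin{enumerate}[(1)]
\item If $A$ is $N$--Morse and $\beta$ has both endpoints in $\N_R(A)$, then $\beta\subseteq\N_{R+N(\lambda,\varepsilon+2R)}(A)$.
\item Let $o\in X$, and let $z=\beta(t_0)$ satisfy $d(o,z)\le d(o,\beta)+\eta$. Then a geodesic $[o,z]$ followed by a subpath of $\beta$ issuing from $z$ is a $(2\lambda+1,\varepsilon+\eta)$--quasi-geodesic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Moving the two endpoints of $\beta$ into $A$ gives a $(\lambda,\varepsilon+2R)$--quasi-geodesic.

(2) Only the lower bound for $y\in[o,z]$ and $w=\beta(t)$ needs checking. The choice of $z$ gives $d(y,z)\le d(y,w)+\eta$, hence $d(z,w)\le2d(y,w)+\eta$. So the difference of parameters is
\[d(y,z)+|t-t_0|\le d(y,z)+\lambda\bigl(d(z,w)+\varepsilon\bigr)\le(2\lambda+1)\bigl(d(y,w)+\varepsilon+\eta\bigr).\qedhere\]
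\end{proof}

\begin{lemma}\label{lem:morse}
Let $A,B\subseteq X$ be $N$--Morse.
\begin{enumerate}[(1)]
\item If a geodesic $\gamma$ lies in $\N_C(A)$, then each point of $\gamma$ at distance at least $4C$ from all endpoints of $\gamma$ lies in $\N_{N(3,0)}(A)$. In particular, if $\gamma$ is a line, then $\gamma\subseteq\N_{N(3,0)}(A)$.
\item If $\N_R(A)$ meets $\N_R(B)$, then $A\cup B$ is Morse with gauge depending only on $N$ and $R$.
\item If $A$ is the image of a $(\lambda,\varepsilon)$--quasi-geodesic $\alpha$, then any geodesic segment $\gamma$ with endpoints in $\N_R(A)$ is Morse with gauge depending only on $N,R,\lambda$, and $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the point be $\gamma(0)$. Choose $p_\pm\in A$ within $C$ of $\gamma(\pm4C)$, and let $q_\pm=\gamma(t_\pm)$ be a point of $\gamma$ closest to $p_\pm$. Then $t_-\le-2C$ and $t_+\ge2C$, so $\ell=t_+-t_-\ge4C$. The path $[p_-,q_-]\cup\gamma[t_-,t_+]\cup[q_+,p_+]$ is a $(3,0)$--quasi-geodesic: for points on adjacent pieces use Lemma \ref{lem:modify}(2), and for points on the two outer pieces use $\ell+2C\le3(\ell-2C)$. This path contains $\gamma(0)$ and has its endpoints in $A$.

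(2) Let $o\in\N_R(A)\cap\N_R(B)$, and let $\beta$ be a quasi-geodesic with endpoints in $A\cup B$. Cut $\beta$ at a point $z$ with $d(o,z)\le d(o,\beta)+1$, and attach $[o,z]$ to each of the two parts. By Lemma \ref{lem:modify}(2) we obtain two quasi-geodesics with controlled constants. Each has both endpoints in $\N_R(A)$ or both in $\N_R(B)$, so Lemma \ref{lem:modify}(1) applies.

(3) Let $\beta$ be a $(\lambda',\varepsilon')$--quasi-geodesic joining the endpoints of a subsegment $\gamma'$ of $\gamma$. Applying Lemma \ref{lem:modify}(1) to $\gamma$ and then to $\beta$ puts both in $\N_{R'}(A)$, where $R'$ depends only on $N,R,\lambda',\varepsilon'$. For each $x\in\N_{R'}(A)$ choose $\pi(x)\in\R$ with $d(x,\alpha(\pi(x)))\le R'$. Then $\pi$ is a quasi-isometric embedding with constants depending only on $\lambda,\varepsilon,R'$. The quasi-geodesics $\pi\circ\beta$ and $\pi\circ\gamma'$ in $\R$ have the same endpoints. Lemma \ref{lem:R} bounds their Hausdorff distance, and hence that of $\beta$ and $\gamma'$.
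\end{proof}

\begin{lemma}\label{lem:join}
For all $N$ and $R$ there are a constant $D$ and a gauge $N'$ with the following property. Let $\alpha$ and $\alpha'$ be $N$--Morse lines passing within $R$ of a common point. Let $\gamma$ be a line with one end asymptotic to an end of $\alpha$ and the other to an end of $\alpha'$. Then $\gamma$ lies in $\N_D(\alpha)\cup\N_D(\alpha')$, meets $\N_D(\alpha)\cap\N_D(\alpha')$, and is $N'$--Morse.
\end{lemma}

\begin{proof}
The line $\gamma$ lies in some neighborhood of $\alpha\cup\alpha'$, and this union is uniformly Morse by Lemma \ref{lem:morse}(2). So Lemma \ref{lem:morse}(1) gives the first assertion, with a constant $D$ that we take to be at least $N(3,0)$. Applied to subrays, it also shows that one end of $\gamma$ eventually stays in $\N_D(\alpha)$ and the other in $\N_D(\alpha')$. These sets are closed and $\gamma$ is connected, so some $z\in\gamma$ lies in both.

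Each of the two subrays of $\gamma$ issuing from $z$ is an increasing union of segments with both endpoints in $\N_D(\alpha)$ or both in $\N_D(\alpha')$. These rays are therefore uniformly Morse by Lemma \ref{lem:morse}(3), and so is their union by Lemma \ref{lem:morse}(2).
\end{proof}

\subsection{Triangle centers}

We write $\partial X^{(n,N)}$ for the set of $n$--tuples of distinct points of $\partial X$ such that all lines joining two of them are $N$--Morse. Every tuple of distinct points lies in some $\partial X^{(n,N)}$, by Proposition \ref{prop:visible} and Lemma \ref{lem:join} with $\alpha=\alpha'$.

For distinct $a,b\in\partial X$, let $L_R(a,b)$ be the set of points within $R$ of some line from $a$ to $b$. The set of \emph{$K$--centers} of a triple of distinct points is
\[m^K(a,b,c)=L_K(a,b)\cap L_K(b,c)\cap L_K(a,c).\]
Since the three sides of an ideal triangle can be chosen independently, this agrees with the definition in \cite{MR}.

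\begin{lemma}\label{lem:slim}
For each $N$ there is $\delta_N$ such that every $(a,b,c)\in\partial X^{(3,N)}$ has a $\delta_N$--center and satisfies
\[L_R(a,b)\subseteq L_{R+\delta_N}(a,c)\cup L_{R+\delta_N}(b,c)\quad\text{for all }R\ge0.\]
\end{lemma}

\begin{proof}
Choose lines $\alpha$ from $a$ to $c$ and $\alpha'$ from $b$ to $c$. Their ends at $c$ come within $N(3,0)$ of each other by Lemma \ref{lem:morse}(1). Now apply Lemma \ref{lem:join} to each line from $a$ to $b$.
\end{proof}

\begin{lemma}\label{lem:bounded}
If $(a,b,c)\in\partial X^{(3,N)}$, then $\diam m^K(a,b,c)\le M(N,K):=18\bigl(K+N(3,0)\bigr)$.
\end{lemma}

\begin{proof}
Fix a triangle with vertices $a,b,c$, let $x$ and $y$ be $K$--centers, and put $E=K+N(3,0)$. By Lemma \ref{lem:morse}(1), both $x$ and $y$ are within $E$ of each side of this triangle. By the same lemma, for each vertex $p$ we can choose a point $z_p$ within $E$ of both sides ending at $p$, as far out toward $p$ as we wish. Put $t_p=d(z_p,x)-d(z_p,y)$.

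Suppose we replace $x,y,z_p,z_q$ by closest points on the side from $p$ to $q$. If $z_p$ and $z_q$ are far enough out, the first two points then lie between the last two, so that $t_p+t_q=0$ and $d(x,y)=|t_p|$. The replacement changes each distance by at most $2E$. Hence the original points satisfy
\[|t_p+t_q|\le8E\quad\text{and}\quad d(x,y)\le|t_p|+6E.\]
Since $2t_a=(t_a+t_b)+(t_a+t_c)-(t_b+t_c)$, we get $|t_a|\le12E$ and $d(x,y)\le18E$.
\end{proof}

\subsection{Morse center spaces}\label{sec:center-spaces}

Following \cite{MR}, we call $X$ a \emph{Morse center space} if there are a gauge $N_0$ and a constant $R_0$ such that each $x\in X$ is an $R_0$--center of some triple $T_x\in\partial X^{(3,N_0)}$. In particular $|\partial X|\ge3$. Whenever $X$ is such a space, we fix $N_0$, $R_0$, and the triples $T_x$.

\subsection{Cross-ratios and boundary maps}

For each gauge $N$, fix a constant $K_N$ such that all triples in $\partial X^{(3,N)}$ and $\partial Y^{(3,N)}$ have $K_N$--centers. Lemma \ref{lem:slim} shows that this is possible. Everything below holds for any such choice, and so for the one made in \cite{MR}. The \emph{cross-ratio} of $(a,b,c,d)\in\partial X^{(4,N)}$ is
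\[[a,b,c,d]_N=\diam\bigl(m^{K_N}(a,b,c)\cup m^{K_N}(a,d,c)\bigr).\]
A map $h\colon\partial X\to\partial Y$ is \emph{2--stable} if each $h(\partial X^{(2,N)})$ is contained in some $\partial Y^{(2,N')}$. Such a map is \emph{quasi-m\"obius} if, whenever $h(\partial X^{(2,N)})\subseteq\partial Y^{(2,N')}$, some continuous increasing function $\psi\colon[0,\infty)\to[0,\infty)$ satisfies
\[[h(a),h(b),h(c),h(d)]_{N'}\le\psi\bigl([a,b,c,d]_N\bigr)\quad\text{for all }(a,b,c,d)\in\partial X^{(4,N)}.\]

\subsection{Maps that preserve closeness to lines}

\begin{definition}
Let $h\colon\partial X\to\partial Y$ be 2--stable. A map $f\colon X\to Y$ \emph{tracks} $h$ if for all $N$ and $R$ there is $R'$ such that
\[f\bigl(L_R(u,v)\bigr)\subseteq L_{R'}\bigl(h(u),h(v)\bigr)\quad\text{for all }(u,v)\in\partial X^{(2,N)}.\]
\end{definition}

Intersecting over the three sides of a triangle, we see that such a map satisfies
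\begin{equation}\label{eq:centers}
f\bigl(m^R(T)\bigr)\subseteq m^{R'}\bigl(h(T)\bigr)\quad\text{for all }T\in\partial X^{(3,N)}.
\end{equation}
The next proposition is the only place where we use the quasi-m\"obius hypothesis.

\begin{proposition}\label{prop:key}
If $X$ is a Morse center space and $h\colon\partial X\to\partial Y$ is 2--stable and quasi-m\"obius, then some map $f\colon X\to Y$ tracks $h$.
\end{proposition}

\begin{proof}
By 2--stability and Lemma \ref{lem:slim}, there is $R_1$ such that every triple $h(T_x)$ has an $R_1$--center. Let $f(x)$ be such a center.

It suffices to check the definition for $N\ge N_0$ and $R\ge R_0$. Let $N'$ be the gauge that Lemma \ref{lem:join} gives for $N$ and $R$. Choose $N''$ with $h(\partial X^{(2,N')})\subseteq\partial Y^{(2,N'')}$, let $\psi$ be the corresponding quasi-m\"obius function, and put
\[K=\max\{R+\delta_{N'},K_{N'}\},\qquad B=\psi\bigl(2M(N',K)\bigr).\]

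Now let $(u,v)\in\partial X^{(2,N)}$ and $x\in L_R(u,v)$, and write $T_x=(a,b,c)$. Each of $a,b,c,u,v$ is an end of an $N$--Morse line passing within $R$ of $x$. By Lemma \ref{lem:join}, any two of them that are distinct form a pair in $\partial X^{(2,N')}$.

\medskip
\noindent\textbf{Claim:} \emph{After permuting the labels $a,b,c$, both $(a,b,u)$ and $(a,v,u)$ are triples of distinct points having $x$ as a $K$--center.}

\medskip
\noindent\textbf{Proof of Claim:} If $u\in\{a,b,c\}$, label so that $u=c$. Otherwise, Lemma \ref{lem:slim} shows that $x$ lies in at least one of any two of the sets $L_K(a,u)$, $L_K(b,u)$, $L_K(c,u)$. So it lies in two of them, which we label as the first two. In either case $x\in m^K(a,b,u)$.

We are still free to exchange $a$ and $b$. If $v\in\{a,b\}$, label so that $v=b$. Otherwise, since $x\in L_R(a,b)$, Lemma \ref{lem:slim} lets us label so that $x\in L_K(a,v)$. As $x\in L_R(u,v)$, in either case $x\in m^K(a,v,u)$. This proves the claim.

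\medskip
The sets of $K$--centers of $(a,b,c)$, $(a,b,u)$, and $(a,v,u)$ all contain $x$, and they have diameter at most $M(N',K)$ by Lemma \ref{lem:bounded}. Since $K\ge K_{N'}$,
\[[a,c,b,u]_{N'}\le2M(N',K)\ \text{ unless }u=c,\qquad[a,b,u,v]_{N'}\le2M(N',K)\ \text{ unless }v=b.\]
Consider, in this order, the nonempty sets of $K_{N''}$--centers of $h(a,b,c)$, $h(a,b,u)$, and $h(a,v,u)$. Because $h$ is quasi-m\"obius, two consecutive sets either coincide or have a union of diameter at most $B$. The last set lies in $L_{K_{N''}}(h(u),h(v))$. By Lemma \ref{lem:bounded}, every point of the first is within $M'=M(N'',R_1+K_{N''})$ of $f(x)$. Hence $f(x)\in L_{R'}(h(u),h(v))$ for $R'=M'+2B+K_{N''}$, and this constant does not depend on $x$, $u$, or $v$.
\end{proof}

\section{Main Theorems}

\subsection{Quasi-isometries induce 2--stable, quasi-m\"obius maps}

For this direction we use the usual straightening argument, as in \cite{CCM,MR}.

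\begin{theorem}\label{thm:forward}
If $f\colon X\to Y$ is a quasi-isometry, then $f_*$ and $f_*^{-1}$ are 2--stable and quasi-m\"obius.
\end{theorem}

\begin{proof}
Let $f$ have constants $(\lambda,\varepsilon)$ and quasi-inverse $g$. Since $f_*^{-1}=g_*$, it suffices to treat $f_*$. Here \emph{uniform} means depending only on $N$, $f$, and $g$. The image under $f$ of an $N$--Morse set $A$ is uniformly Morse: given a quasi-geodesic with endpoints in $f(A)$, apply $g$, then Lemma \ref{lem:modify}(1), then $f$. The same holds for images under $g$.

Let $(u,v)\in\partial X^{(2,N)}$, let $\alpha$ be any line from $u$ to $v$, and let $\gamma$ be any line from $f_*(u)$ to $f_*(v)$. By the definition of $f_*$, the line $\gamma$ is at finite Hausdorff distance from the uniformly Morse quasi-geodesic $f(\alpha)$. So it lies in a uniform neighborhood of $f(\alpha)$ by Lemma \ref{lem:morse}(1), and it is uniformly Morse by Lemma \ref{lem:morse}(3) applied to its subsegments. Thus $f_*$ is 2--stable. Moreover $g(\gamma)$ is uniformly Morse and at finite Hausdorff distance from $\alpha$, so Lemma \ref{lem:morse}(1) puts $\alpha$ in a uniform neighborhood of $g(\gamma)$. Then $f(\alpha)$ lies in a uniform neighborhood of $\gamma$, and so $f$ tracks $f_*$.

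Suppose $f_*(\partial X^{(2,N)})\subseteq\partial Y^{(2,N')}$. Choose $R'\ge K_{N'}$ so that \eqref{eq:centers} holds with $h=f_*$ and $R=K_N$. Given $(a,b,c,d)\in\partial X^{(4,N)}$, take $K_N$--centers $x$ of $(a,b,c)$ and $x'$ of $(a,d,c)$. By Lemma \ref{lem:bounded},
\begin{align*}
[f_*(a),f_*(b),f_*(c),f_*(d)]_{N'}&\le d(f(x),f(x'))+2M(N',R')\\
&\le\lambda[a,b,c,d]_N+\varepsilon+2M(N',R').\qedhere
\end{align*}
\end{proof}

\subsection{2--stable, quasi-m\"obius bijections come from quasi-isometries}

\begin{theorem}\label{thm:converse}
Let $X$ and $Y$ be Morse center spaces, and let $h\colon\partial X\to\partial Y$ be a bijection such that $h$ and $h^{-1}$ are 2--stable and quasi-m\"obius. Then $h=f_*$ for some quasi-isometry $f\colon X\to Y$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:key} provides $f\colon X\to Y$ tracking $h$ and $g\colon Y\to X$ tracking $h^{-1}$. We show that (1) $f$ is a quasi-isometry, and (2) $f_*=h$.

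\medskip
\noindent\textbf{Proof of (1):} All the triples $h(T_x)$ lie in a single set $\partial Y^{(3,N_1)}$. If $d(x,x')\le1$, then $x$ and $x'$ are both $(R_0+1)$--centers of $T_x$. Applying \eqref{eq:centers} to $f$ and then to $g$ gives constants $R'$ and $R''\ge R_0$, independent of $x$ and $x'$, such that
\[f(x),f(x')\in m^{R'}(h(T_x))\quad\text{and}\quad x,\,g(f(x))\in m^{R''}(T_x).\]
By Lemma \ref{lem:bounded}, both $d(f(x),f(x'))$ and $d(x,g(f(x)))$ are at most a fixed constant $A\ge1$. Subdividing a geodesic gives $d(f(x),f(x'))\le A\,d(x,x')+A$ for all $x,x'\in X$. After increasing $A$, the same estimates hold with the roles of $f$ and $g$ exchanged. So $g$ is a quasi-inverse of $f$, and
\[d(x,x')\le d\bigl(g(f(x)),g(f(x'))\bigr)+2A\le A\,d(f(x),f(x'))+3A.\]

\noindent\textbf{Proof of (2):} Let $u\in\partial X$, let $\sigma$ be a ray representing $f_*(u)$, and let $v\in\partial X$ be different from $u$. Choose a line $\alpha$ from $u$ to $v$ and a Morse line $\gamma$ from $h(u)$ to $h(v)$. Since $f$ tracks $h$, the set $f(\alpha)$ lies in some $L_R(h(u),h(v))$, and so within bounded distance of $\gamma$ by Lemma \ref{lem:morse}(1). Hence $\sigma\subseteq\N_C(\gamma)$ for some $C$.

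Parametrize $\gamma$ so that $d(\sigma(0),\gamma(0))\le C$. By the triangle inequality, $\sigma(t)$ is within $3C$ of $\gamma(t)$ or within $3C$ of $\gamma(-t)$. For $t>3C$ these closed conditions exclude each other, so one of them holds for all $t>3C$. Thus $f_*(u)\in\{h(u),h(v)\}$. There are at least two choices of $v$, and $h$ is injective, so $f_*(u)=h(u)$.
\end{proof}

\section{Applying the main results to groups}

\begin{corollary}\label{cor:groups}
Suppose $X$ and $Y$ admit cocompact isometric group actions and each has at least three points in its Morse boundary. A bijection $h\colon\partial X\to\partial Y$ is induced by a quasi-isometry if and only if $h$ and $h^{-1}$ are 2--stable and quasi-m\"obius. In that case $h$ is a homeomorphism.
\end{corollary}

\begin{proof}
Choose a triple $T$ in some $\partial X^{(3,N)}$ and a $\delta_N$--center $o$ of $T$. By cocompactness there is $R$ such that each $x\in X$ is within $R$ of a translate of $o$. Then $x$ is an $(R+\delta_N)$--center of the corresponding translate of $T$, which also lies in $\partial X^{(3,N)}$. So $X$, and likewise $Y$, is a Morse center space. Theorems \ref{thm:forward} and \ref{thm:converse} give the equivalence, and Proposition \ref{prop:induced} gives the last assertion.
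\end{proof}

A hierarchically hyperbolic group is finitely generated by definition. Its Morse boundary is that of a Cayley graph for a finite generating set, which is a proper geodesic space on which the group acts cocompactly by isometries. The Main Theorem is therefore a special case of Corollary \ref{cor:groups}.

\begin{thebibliography}{CCM19}

\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CCM19]{CCM} R.~Charney, M.~Cordes, and D.~Murray, \emph{Quasi-M\"obius homeomorphisms of Morse boundaries}, Bull. Lond. Math. Soc. \textbf{51} (2019). Numbering as in arXiv:1801.05315.

\bibitem[CM17]{CM} R.~Charney and D.~Murray, \emph{A rank-one CAT(0) group is determined by its Morse boundary}, arXiv:1707.07028.

\bibitem[Cor17]{Cor} M.~Cordes, \emph{Morse boundaries of proper geodesic metric spaces}, Groups Geom. Dyn. \textbf{11} (2017). See also arXiv:1502.04376, with a corrigendum by M.~Cordes, A.~Sisto, and S.~Zbinden.

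\bibitem[CS15]{CS} R.~Charney and H.~Sultan, \emph{Contracting boundaries of CAT(0) spaces}, J. Topol. \textbf{8} (2015).

\bibitem[HL26]{HL} S.~Han and Q.~Liu, \emph{On uniformly perfect Morse boundaries}, arXiv:2602.06160.

\bibitem[Liu20]{Liu} Q.~Liu, \emph{Maps on the Morse boundary}, arXiv:2004.11323.

\bibitem[MR19]{MR} S.~C. Mousley and J.~Russell, \emph{Hierarchically hyperbolic groups are determined by their Morse boundaries}, Geom. Dedicata \textbf{202} (2019). Numbering as in arXiv:1801.04867.

\bibitem[Pau96]{Pau} F.~Paulin, \emph{Un groupe hyperbolique est d\'etermin\'e par son bord}, J. London Math. Soc. (2) \textbf{54} (1996).

\bibitem[V\"ai85]{Vai} J.~V\"ais\"al\"a, \emph{Quasim\"obius maps}, J. Analyse Math. \textbf{44} (1984/85).

\end{thebibliography}

\end{document}
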